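\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Asl}{\mathrm{Asl}}

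\title[Aging for random number partitioning]{Aging of the Metropolis dynamics for random number partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the single spin-flip Metropolis dynamics of the random number partitioning problem ages like Bouchaud's trap model, as predicted by Junier and Kurchan. This holds at every temperature below the critical one, and on every time scale between the microscopic time and the lifetime of the optimal partition. We identify the scaling limits of the clock and of the discrepancy, and find the time scale on which the two-time overlap crosses over to the arcsine law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper describes the Metropolis algorithm for the random number partitioning problem far from equilibrium, and shows that it ages.

In this problem one is given $N$ weights $a_1,\ldots,a_N$, here independent and uniform on $[0,1]$, to be split into two groups of nearly equal total weight. A partition is a spin configuration $x\in V_N=\{-1,1\}^N$, and its signed discrepancy is
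\[
S(x)=\sum_{i=1}^N a_ix_i .
\]
The optimal value of $|S|$ is of order $\sqrt N\,2^{-N}$ \cite{kklo}. To make the ground state energy extensive, one takes $\log|S(x)|$ as the energy, so that the Gibbs weights are $|S(x)|^{-\beta}$. The low temperature phase is $\beta>1$. The Metropolis dynamics $(Z_t)_{t\ge0}$ jumps from $x$ to the configuration $x^i$, in which spin $i$ is reversed, at rate $1\wedge|S(x)/S(x^i)|^\beta$. We start it from the uniform measure.

The statics are well understood. Although the $2^N$ energies are built from only $N$ random variables, the lowest ones behave like independent variables \cite{mertens,bcp,bcmn}. In this respect the model resembles the random energy model (REM).

Junier and Kurchan \cite{jk} proposed the dynamics $Z$ as a microscopic realization of the trap model of Bouchaud and Dean \cite{bou,bd}; see also \cite{jb}. Once $|S|$ is much smaller than the smallest weight, which is of order $1/N$, any flip brings it back above this level. The dynamics should then wander for a short while and fall into an unrelated trap. On the basis of this picture and of simulations, they predicted that trapping times have tail index
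\[
\alpha=1/\beta ,
\]
that the energy at time $t$ is $-\log N-\alpha\log t$ up to a fluctuation whose law does not depend on $t$, and that correlations between the times $t$ and $(1+\theta)t$ converge to
\[
\Asl_\alpha(\theta)=\frac{\sin\pi\alpha}{\pi}\int_0^{1/(1+\theta)}u^{\alpha-1}(1-u)^{-\alpha}\dd u .
\]
The last prediction concerns both the probability of finding the same configuration and the mean overlap, for which they observed a long pre-asymptotic regime. They stressed that the independence properties behind these predictions are conjectural, and do not follow from the static results.

Rigorous derivations of trap behaviour from spin systems began with the random hopping time dynamics, whose trajectory is a simple random walk. This was done for the REM in \cite{bbg,bc} and for $p$-spin models in \cite{bbc,bg}. Dynamics whose trajectory depends on the energies were then treated on the REM, first by Mathieu and Mourrat \cite{mm} under a weak asymmetry assumption, and then for the Metropolis rates by \v Cern\'y and Wassmer \cite{cw} and by Gayrard \cite{gay}. Each of these works uses either a trajectory that is independent of the energies, or energies that are independent of each other. Neither is available here. For number partitioning, Gamarnik and K{\i}z{\i}lda\u{g} \cite{gk} exhibited obstructions for Monte Carlo dynamics, but we know of no previous theorem on aging.

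We prove the predictions above for every $\beta>1$ and every time scale such that
\begin{equation}\label{e:range}
1\ll t_N\ll\big(2^NN^{-3/2}\big)^{\beta}.
\end{equation}
The lower limit is the time needed to update each spin once, and the upper limit is the order of the holding time at the optimal partition. All the results hold for the dynamics with the weights fixed, in probability over the weights. The clock process converges to an $\alpha$-stable subordinator (Theorem~\ref{t:clock}). The rescaled discrepancy $Nt_N^{\alpha}S(Z_{vt_N})$ converges, as a process in $v$, to an explicit limit, and
\[
\PP\big[Z_{t_N}=Z_{(1+\theta)t_N}\big]\longrightarrow\Asl_\alpha(\theta)
\]
(Theorem~\ref{t:age}). For the overlap, the prediction needs a qualification. The mean overlap tends to $\Asl_\alpha(\theta)$ if $t_N\gg N^{\beta(\beta-1)}$, but it tends to $1$ if $t_N\ll N^{\beta(\beta-1)}$, because only the spins with small weights move on those scales. We compute the crossover between the two regimes (Theorem~\ref{t:overlap}).

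\medskip

The proof starts from an idea of Mathieu and Mourrat \cite{mm}, which goes back to \cite{mou}. One accelerates the dynamics in the traps, and compares its Dirichlet form with that of the simple random walk. Stationarity of the accelerated walk fixes the mean time it spends in any set of traps. This mean is also the rate at which traps are found, multiplied by their Green function. The walk must therefore select traps with a bias equal to the inverse Green function. We use the version of the acceleration introduced in \cite{cw}. In our model the Green function of a trap is determined by the smallest weights and by the signs they carry, and it remains visible in the limit.

In \cite{mm}, this idea leads to a limit theorem through strong stationary times and the independence of the energies met along the trajectory. We have no such independence, and on the shorter scales in \eqref{e:range} the walk does not mix. We use instead its fast mixing in the subcubes spanned by the lightest spins. Small subcubes contain at most one trap and determine its Green function. In larger subcubes the traps are equidistributed, by a second moment computation in the spirit of \cite{kklo}. These facts give matching upper and lower bounds in a variational formula for the Laplace transform of the occupation times, as in the homogenization of domains with many small holes \cite{cm}. The argument applies to initial laws comparable with the equilibrium of the accelerated walk. The uniform measure is far from being one, and we connect it to that class with a Lyapunov function.

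\medskip

Some related questions are left aside. We do not study the response to a field, for which a fluctuation-dissipation relation is predicted in \cite{jk}, or the dynamics of \cite{jb} in which many spins are flipped at once. Nor do we consider the equilibration scale, where the upper bound in \eqref{e:range} fails.

\medskip

Section~\ref{s:defs} fixes the notation. Section~\ref{s:mixing} treats the walk inside a subcube, Section~\ref{s:traps} the distribution of the deep traps, and Section~\ref{s:green} their Green function. The limit of the sequence of visited traps is obtained in Section~\ref{s:visited}, and extended to the uniform initial law in Section~\ref{s:descent}. The main theorems are stated and proved in Sections~\ref{s:clock}, \ref{s:age} and~\ref{s:overlap}.

\section{Definitions and notations}\label{s:defs}

We fix $\beta>1$, and set $\alpha=1/\beta$ and $\eps=\frac1{12}\min(1,\beta-1)$.

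We list the weights in increasing order, and couple all values of $N$ as follows. Let $\omega_1<\omega_2<\cdots$ be the points of a Poisson process of intensity $1$ on $\R_+$, with law $\P$ and expectation $\E$. The numbers $a_i=\omega_i/\omega_{N+1}$, $i\le N$, are the order statistics of $N$ independent uniform variables. Let
\[
b_i=Na_i,\qquad s(x)=NS(x)=\sum_{i=1}^N b_ix_i .
\]
Almost surely, $s$ does not vanish, $b_i/\omega_i=N/\omega_{N+1}$ tends to $1$, and there is $B\in[1,\infty)$, not depending on $N$, such that
\begin{equation}\label{e:B}
i/B\le b_i\le Bi\qquad(1\le i\le N).
\end{equation}
Define
\[
\tau(x)=|s(x)|^{-\beta},\qquad \nu(x)=1\wedge\tau(x),\qquad \cc_i(x)=\tau(x)\wedge\tau(x^i).
\]
We call $\cc_i(x)$ the conductance of the edge $\{x,x^i\}$. Since $|s(x)-s(x^i)|=2b_i$,
\begin{equation}\label{e:cond}
3^{-\beta}\big(|s(x)|\vee b_i\big)^{-\beta}\le\cc_i(x)\le\big(|s(x)|\vee b_i\big)^{-\beta}.
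\end{equation}
The Metropolis dynamics $Z$ jumps from $x$ to $x^i$ at rate $\cc_i(x)/\tau(x)$. The \emph{accelerated walk} $X$ does so at rate $\cc_i(x)/\nu(x)$, and is reversible for the probability measure $\mu$ proportional to $\nu$. The two are related by $Z_{\CC(r)}=X_r$, where
\[
\CC(r)=\int_0^r1\vee\tau(X_{r'})\dd r'
\]
is the \emph{clock process}. Given the weights, we write $\PP_y$, $\PP_\mu$ and $\PP$ for the law of these processes started from $y$, from $\mu$ and from the uniform measure, and $\EE_y,\EE_\mu,\EE$ for the expectations.

We normalize the counting measure by
\[
m(f)=\frac1D\sum_{x\in V_N}f(x),\qquad D=\sqrt{\frac3{2\pi}}\;\frac{2^N}{N^{3/2}},
\]
and write $m(A)$ for $m(\1_A)$. For $Q\subseteq V_N$, let $\cD_Q(f)$ be the sum of $\cc_i(x)(f(x)-f(x^i))^2$ over the edges $\{x,x^i\}$ contained in $Q$, and let $\cE(f)=D^{-1}\cD_{V_N}(f)$.

We fix a deterministic sequence $(t_N)$ satisfying \eqref{e:range}, and put
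\[
T=t_N^{\alpha},\qquad\Theta=T\,m(\nu).
\]
Thus $1\ll T\ll D$. The time scale of the accelerated walk will be $\Theta$. We say that $x$ is a \emph{$K$-deep trap} if $T|s(x)|\le K$. For fixed $K$ and large $N$, such a site has $\nu(x)=1$.

Let $\Sigma=\{-1,1\}^\N$, with the product topology and the uniform probability measure $\mathrm d\sigma$. We embed $V_N$ in $\Sigma$ by completing configurations with $+1$'s. A \emph{test function} is a continuous, compactly supported function $\phi\ge0$ on $\R\times\Sigma$. We write
\[
\phi_N(x)=\phi(Ts(x),x),\qquad\langle\phi\rangle=\int\phi(z,\sigma)\dd z\dd\sigma .
\]

\medskip
\noindent\textbf{Averages over the weights.}
For $\eta\in[0,1/2]$, let $p_j$ be the density of a sum of $j$ independent variables uniform on $[-1,-\eta]\cup[\eta,1]$, and let $\varphi$ be the centred Gaussian density with the same variance as $p_1$. Then $p_j\le1$, and the local limit theorem \cite[Section~XV.5]{feller} gives
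\begin{equation}\label{e:llt}
\sup_{w\in\R}\big|\sqrt j\,p_j(w\sqrt j)-\varphi(w)\big|\xrightarrow[j\to\infty]{}0 .
\end{equation}
The proof by Fourier inversion is uniform in $\eta$, since the characteristic function of $p_1$ at $u$ is jointly continuous in $(\eta,u)$ and bounded by $4/|u|$.

If $x$ is uniform on $V_N$, then the numbers $a_ix_i$ are, up to their order, independent and uniform on $[-1,1]$. Hence, for every $F\ge0$,
\begin{equation}\label{e:first}
\E\big[m(F(s))\big]\le C\int_\R F .
\end{equation}
In particular, the three variables
\begin{equation}\label{e:tight}
T'\,m\big((1+T'|s|)^{-1-\eps}\big),\qquad T'\in\{1/N,\,1,\,T\},
\end{equation}
have bounded expectations.

\medskip
\noindent\textbf{Convention on the weights.}
Besides the almost sure facts above, we use two kinds of information on the weights: countably many sequences of variables tend to $0$ in probability, and finitely many non-negative sequences have bounded expectation. When studying the dynamics, \emph{we fix the weights and assume that the former tend to $0$ and that the latter are bounded}.

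Any convergence proved in this way holds in $\P$-probability. Indeed, let $Y_N\in[0,1]$ be the distance to the claimed limit, and $U_N$ the sum of the variables of the second kind. Every subsequence has a further subsequence along which all the variables of the first kind tend to $0$ almost surely. Our argument, applied to those $N$ in this subsequence for which $U_N\le R$, shows that $Y_N\1_{U_N\le R}\to0$ almost surely. Since $\P[U_N>R]\le C/R$, the claim follows.

The constants $C,c>0$ do not depend on $N$. Once the weights are fixed, they may depend on $B$ and on the bounds just mentioned.

\section{Mixing properties}\label{s:mixing}

The \emph{$j$-box} $Q_j(x)$ is the set of configurations that agree with $x$ at all coordinates $i>j$. Let $\Pi_jf(x)$ be the average of $f$ over $Q_j(x)$ with weights $\nu$, and let
\[
\Lambda_j=(1+2Bj^2)^\beta .
\]
We show here that the walk restricted to a $j$-box relaxes in time $\Lambda_j$, and that it is unlikely to undo the flip of a heavy spin.

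\begin{prop}\label{p:poincare}
For every $j$-box $Q$, we have $\max_Q\nu\le\Lambda_j\min_Q\nu$, and for every $f$,
\[
\sum_{x\in Q}\nu(x)\big(f(x)-\Pi_jf(x)\big)^2\le\Lambda_j\,\cD_Q(f).
\]
\end{prop}

\begin{proof}
By \eqref{e:B}, $s$ varies by at most $2Bj^2$ on $Q$. Since $\nu=(1\vee|s|)^{-\beta}$, this gives the first claim. The walk on a hypercube that flips each spin at rate $1$ has spectral gap $2$. Hence, if $\bar f$ is the plain average of $f$ on $Q$, then $\sum_Q(f-\bar f)^2$ is at most the sum of $(f(x)-f(x^i))^2$ over the edges of $Q$. The left-hand side in the statement is at most $\max_Q\nu\sum_Q(f-\bar f)^2$, and all conductances in $Q$ are at least $\min_Q\nu$.
\end{proof}

For a box $Q$, let $X^Q$ be the walk $X$ with the jumps out of $Q$ suppressed.

\begin{prop}\label{p:escape}
There are a constant $C$ and a sequence $\delta_j\to0$, depending only on $\beta$ and $B$, with the following property. If $1\le l<j\le N$, $Q=Q_j(x)$ and $y\in Q\setminus Q_l(x)$, then
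\[
\PP_y\big[X^Q\text{ hits $x$ before time }\Lambda_j^2\big]\le C/l+\delta_j .
\]
\end{prop}

\begin{proof}
We may assume that $j$ is large. Let $\varkappa=(9B^2)^{-\beta}$. By \eqref{e:B} and \eqref{e:cond}, if $i'\le3i$, then in every configuration spin $i'$ flips at a rate at least $\varkappa$ times that of spin $i$.

Suppose that the walk disagrees with $x$ at a coordinate $i\le j/3$. Except with probability at most $1/(\varkappa i)$, it disagrees with $x$ at some coordinate in $(2i,3i]$ before spin $i$ flips. We start from some $i>l$ and iterate. Except with probability at most $2/(\varkappa l)$, the walk disagrees with $x$ at some coordinate in $(j/3,j]$ before it hits $x$.

Let $d$ be the number of disagreements with $x$ in $(j/3,j]$, and let $q=2/(\varkappa\sqrt j)<1$. When $d\le\sqrt j$, the rate at which $d$ decreases is at most $q$ times the rate at which it increases. The generator applied to $q^d$ is then non-positive. When $d>\sqrt j$, it is at most $jB^\beta q^{\sqrt j-1}$, because each flip has rate at most $B^\beta$. By optional stopping, starting from $d\ge1$, the probability that $d$ vanishes within time $\Lambda_j^2$ is at most $q+\Lambda_j^2\,jB^\beta q^{\sqrt j-1}$. This tends to $0$ as $j\to\infty$.
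\end{proof}

\section{The deep traps}\label{s:traps}

We use boxes of two sizes,
\[
n=\Big\lfloor\frac{\log T}2\Big\rfloor,\qquad
k=\begin{cases}N&\text{if }T\ge N^{8\beta},\\ \lfloor\log^2T\rfloor&\text{otherwise.}\end{cases}
\]
For large $N$ we have $n\le k\le N$, $2^n\ge T^{1/3}$ and $\Lambda_k\le CT^{1/4}$, so that
\begin{equation}\label{e:scales}
\Lambda_k/T\to0,\qquad\Lambda_n\Lambda_k2^{-n}\to0 .
\end{equation}
This section shows that the $n$-boxes separate the deep traps, and that each $k$-box receives a share of them proportional to its $\mu$-measure.

\begin{prop}\label{p:separation}
With $\P$-probability tending to $1$, any two distinct sites $x,y$ of the same $n$-box satisfy $|s(x)-s(y)|\ge T^{-3/4}$. In particular, for fixed $K$ and large $N$, each $n$-box contains at most one $K$-deep trap.
\end{prop}

\begin{proof}
We have $s(x)-s(y)=(2N/\omega_{N+1})\sum_{i\le n}e_i\omega_i$ for some non-zero $e\in\{-1,0,1\}^n$. Let $j$ be the last index with $e_j\ne0$. Given $\omega_1,\ldots,\omega_{j-1}$, the sum has a density bounded by $1$. The probability that one of these sums lies in $[-T^{-3/4},T^{-3/4}]$ is thus at most $2\cdot3^nT^{-3/4}$, which tends to $0$.
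\end{proof}

\begin{prop}\label{p:equi}
Let $T'$ be one of $1/\log T$, $1$ and $T$. Fix a bounded interval $I$, an integer $l\ge0$ and $\sigma\in\{-1,1\}^l$. For a $k$-box $Q$, set
\[
\Psi(Q)=\frac{2^lT'}{|I|}\,m\big(\{x\in Q:\ T's(x)\in I,\ (x_1,\ldots,x_l)=\sigma\}\big).
\]
Then $\sum_Q|\Psi(Q)-\mu(Q)|\to0$ and $m(\nu)\to2\beta/(\beta-1)$ in $\P$-probability.
\end{prop}

Only intervals with rational endpoints will be needed. We begin with the second moment computation.

\begin{lem}\label{l:second}
Let $A_1,\ldots,A_M$ be independent and uniform on $[\eta,1]$, with $\eta\in[0,1/2]$. For an interval $J$, let
\[
R(J)=\frac{\sqrt M}{2^M|J|}\,\#\Big\{y\in\{-1,1\}^M:\ \sum_jA_jy_j\in J\Big\}.
\]
As $M\to\infty$, uniformly in $\eta$, in $w\in\R$ and in $J$ contained in a fixed bounded set,
\[
\E\Big[\big(R(J+w\sqrt M)-\varphi(w)\big)^2\Big]\le o(1)+C\frac{\sqrt M}{2^M|J|}.
\]
\end{lem}

\begin{proof}
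By \eqref{e:llt}, the first moment of $R(J+w\sqrt M)$ is $\varphi(w)+o(1)$. For the second, consider $y,y'$ at Hamming distance $d$. The pairs with $d\in\{0,M\}$ give the last term in the statement. For other $d$, the two sums have joint density
\[
\frac12\,p_{M-d}\Big(\frac{u+u'}2\Big)\,p_d\Big(\frac{u-u'}2\Big)\le1 .
\]
The proportion of pairs with $|d-M/2|>M^{2/3}$ is at most $2e^{-2M^{1/3}}$, so they contribute $o(1)$. For the remaining pairs and $u,u'\in J+w\sqrt M$, \eqref{e:llt} shows that $M$ times the density equals $\varphi(\sqrt2w)\varphi(0)+o(1)=\varphi(w)^2+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:equi}]
Let $\Psi'$ be defined like $\Psi$, with the same $l$ but possibly different $T',I,\sigma$. We first show that
\begin{equation}\label{e:psipsi}
\sum_Q|\Psi(Q)-\Psi'(Q)|\to0\quad\text{in probability}.
\end{equation}
Set $a_0=0$, $a_{N+1}=1$, $M=k-l$ and $b=Na_{k+1}$, and condition on $a_1,\ldots,a_l,a_{k+1}$. With probability tending to $1$, we have $k/2\le b\le2k$ and $b_1+\cdots+b_l\le b/2$. The ratios $b_i/b$, $l<i\le k$, are then the variables of Lemma~\ref{l:second}, up to their order. Let $s_Q$ be the value of $\sum_{i>k}b_ix_i$ on $Q$. We have
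\[
\Psi(Q)=\frac{2^k}{Db\sqrt M}\,R(J-s_Q/b),\qquad J=\frac1b\Big(\frac I{T'}-\sum_{i\le l}b_i\sigma_i\Big),
\]
and similarly for $\Psi'$ with an interval $J'$. These intervals stay in a bounded set. Moreover, $\sqrt M2^{-M}/|J|\le Ck^{3/2}2^{-k}T$ tends to $0$, and the same holds for $J'$. When $k=N$, this is the assumption $T\ll D$.

If $k=N$, there is only one box, $s_Q=0$, and the prefactor is bounded. Then \eqref{e:psipsi} follows from Lemma~\ref{l:second}. If $k<N$, then $k=O(\log^2N)$, and the weights of index larger than $k+1$ are, up to their order, independent and uniform on $[a_{k+1},1]$. For a uniformly chosen box, $s_Q$ is therefore independent of $R(\cdot)$, with a density at most $CN^{-3/2}$ by \eqref{e:llt}. The conditional expectation of the sum in \eqref{e:psipsi} is thus at most
\[
C\int_\R\E\big|R(J+w\sqrt M)-R(J'+w\sqrt M)\big|\dd w .
\]
The part $|w|\le w_0$ tends to $0$ by Lemma~\ref{l:second}. By Fubini's theorem, the part $|w|>w_0$ is at most twice the probability that a variable of density $p_M$ exceeds $w_0\sqrt M-C$ in absolute value, which is $O(w_0^{-2})$. This proves \eqref{e:psipsi}.

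The quantity $\Psi_0(Q)=m(Q\cap\{0\le s\le1\})$ is an average of $2^l$ quantities of the form $\Psi'(Q)$, so \eqref{e:psipsi} holds with $\Psi_0$ in place of $\Psi'$. Also $\sum_Q\Psi_0(Q)\to1$, by Lemma~\ref{l:second} with $M=N$ and $\eta=0$, for which $\varphi(0)=\sqrt{3/(2\pi)}$. Finally, approximate the function $y\mapsto1\wedge|y|^{-\beta}$ in $L^1(\R)$ by step functions, and bound the error with \eqref{e:first}. Its integral is $2\beta/(\beta-1)$, so we obtain
\[
\sum_Q\Big|m(\nu\1_Q)-\frac{2\beta}{\beta-1}\Psi_0(Q)\Big|\to0
\]
in probability. Both claims follow, since $\mu(Q)=m(\nu\1_Q)/m(\nu)$.
\end{proof}

We call a sequence of functions $f:V_N\to[0,1]$ \emph{slow} if $\cE(f)=O(1/T)$. The next statement says that, after averaging over $n$-boxes, a slow function cannot distinguish the deep traps from $\mu$.

\begin{prop}\label{p:slow}
For every test function $\phi$ and every slow $f$,
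\[
T\,m\big(\phi_N\,(\Pi_nf)^2\big)=\langle\phi\rangle\,\mu(f^2)+o(1).
\]
In particular, $T\,m(\phi_N)\to\langle\phi\rangle$.
\end{prop}

\begin{proof}
Approximate $\phi$ uniformly by linear combinations of indicators of products of an interval and a cylinder set. Proposition~\ref{p:equi} gives
\begin{equation}\label{e:equi}
\sum_Q\big|T\,m(\phi_N\1_Q)-\langle\phi\rangle\mu(Q)\big|\to0,
\end{equation}
the sum being over $k$-boxes. So the statement is true if $\Pi_nf$ and $f$ are both replaced by $\Pi_kf$. By Proposition~\ref{p:poincare} and \eqref{e:scales}, $\mu((f-\Pi_kf)^2)\le C\Lambda_k\cE(f)\to0$. If $\phi_N(x)\neq0$, then $\nu\ge1/\Lambda_n$ on $Q_n(x)$, and Jensen's inequality gives
\[
\big(\Pi_nf(x)-\Pi_kf(x)\big)^2\le\Lambda_n2^{-n}\sum_{Q_n(x)}\nu\,(f-\Pi_kf)^2 .
\]
These boxes are disjoint by Proposition~\ref{p:separation}. Summing over $x$, we get
\begin{equation}\label{e:nk}
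T\,m\big(\phi_N\,(\Pi_nf-\Pi_kf)^2\big)\le C\Lambda_n2^{-n}\Lambda_k\,T\cE(f)\to0,
\end{equation}
which completes the proof.
\end{proof}

\section{The Green function at a deep trap}\label{s:green}

Seen from a deep trap, the conductances converge to those of an infinite network. For $\sigma\in\Sigma$, its vertices are the $y\in\Sigma$ that differ from $\sigma$ in finitely many coordinates. The edge $\{y,y^i\}$ has conductance
\[
\big(|s_\sigma(y)|\vee|s_\sigma(y^i)|\big)^{-\beta},\qquad\text{where }s_\sigma(y)=\sum_i\omega_i(y_i-\sigma_i).
\]
Let $1/G_l(\sigma)$ be the least Dirichlet energy, in this network, of a function that equals $1$ at $\sigma$ and vanishes outside $Q_l(\sigma)$. The sequence $G_l(\sigma)$ is non-decreasing, and we define the \emph{Green function}
\[
G(\sigma)=\lim_{l\to\infty}G_l(\sigma).
\]
It depends on the Poisson points $\omega$, but not on $N$.

\begin{lem}\label{l:G}
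Each $G_l$ is continuous on $\Sigma$ and satisfies $G_l(-\sigma)=G_l(\sigma)$. Moreover, $c\le G_l\le G\le C$, uniformly in $l$ and $\sigma$.
\end{lem}

\begin{proof}
The minimum can be taken over functions with values in $[0,1]$. An edge in direction $i$ has conductance at most $\omega_i^{-\beta}$, which is summable, and this gives continuity. The symmetry is clear. The indicator of $\sigma$ shows that $1/G_l\le\sum_i\omega_i^{-\beta}$.

Let $w$ be a competitor with energy $e$, and let $\bar w_j$ be its plain average on $Q_j(\sigma)$. The conductances in $Q_j(\sigma)$ are at least $1/\Lambda_j$, so
\[
|\bar w_{j-1}-\bar w_j|=2^{-j}\Big|\sum_{y\in Q_{j-1}(\sigma)}\big(w(y)-w(y^j)\big)\Big|\le\big(2^{-j}\Lambda_j\,e\big)^{1/2}.
\]
Since $\bar w_0=1$ and $\bar w_j\to0$, summing over $j$ gives $e\ge c$.
\end{proof}

For $x\in V_N$ and $l<j\le N$, let $1/G_{l,j}(x)$ be the minimum of $\cD_{Q_j(x)}(w)$ over the functions $w$ that equal $1$ at $x$ and vanish outside $Q_l(x)$. If $\nu(x)=1$, then by the Dirichlet principle, $G_{l,j}(x)$ is the mean time that the walk restricted to $Q_j(x)$, started at $x$, spends at $x$ before it leaves $Q_l(x)$.

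\begin{prop}\label{p:green}
There is $C_0$ such that, for every $K$ and every sufficiently large fixed $l$, the following hold as $N\to\infty$, uniformly over the $K$-deep traps $x$.
\begin{enumerate}
\item $G_{l,N}(x)=G_l(x)+o(1)$ and $G_{l,n}(x)=G_l(x)+o(1)$.
\item $\EE_x\int_0^{\sqrt T}\1_{X_r=x}\dd r\ge G_l(x)-o(1)$.
\item For large $N$ and every $f$,
\[
\big(f(x)-\Pi_nf(x)\big)^2\le(1+C_0/l)\,G_l(x)\,\cD_{Q_n(x)}(f).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $s(x)\to0$ and $b_i\to\omega_i$. So for each fixed $i$, the conductances in direction $i$ at the sites of $Q_l(x)$ differ by $o(1)$ from those of the infinite network. They are bounded by $(B/i)^\beta$, and the claim follows by dominated convergence.

(2) Spin $l+1$ always flips at rate at least $1/\Lambda_{l+1}$. The exit time from $Q_l(x)$ is thus dominated by an exponential variable whose mean does not depend on $N$, and (2) follows from (1).

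(3) Let $Q=Q_n(x)$, let $L$ be the generator of $X^Q$, and write $(f,g)=\sum_Q\nu fg$. The function $g=\1_x-1/\sum_Q\nu$ is orthogonal to the constants, and $(f,g)=f(x)-\Pi_nf(x)$. By the Cauchy--Schwarz inequality,
\[
(f,g)^2\le\cD_Q(f)\int_0^\infty(g,e^{rL}g)\dd r .
\]
The integrand is at most $\PP_x[X^Q_r=x]$. It is also at most $e^{-r/\Lambda_n}$, by Proposition~\ref{p:poincare}. So the integral is at most $\ell+\Lambda_ne^{-\Lambda_n}$, where $\ell$ is the mean time spent at $x$ by $X^Q$ before time $\Lambda_n^2$. The Markov property at the exit time from $Q_l(x)$ and Proposition~\ref{p:escape} give
\[
\ell\le G_{l,n}(x)+(C/l+\delta_n)\,\ell .
\]
We conclude with (1) and the bound $G_l\ge c$.
\end{proof}

\section{The environment around the traps visited}\label{s:visited}

We record the visits of the walk in the random measure $\Xi_N$ on $\R_+\times\R\times\Sigma$ defined by
\[
\Xi_N(F)=\int_0^\infty F\big(r/\Theta,\,Ts(X_r),\,X_r\big)\dd r .
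\]
Given $\omega$, let $(u_j,z_j,\sigma_j)$ be the points of a Poisson process with intensity
\begin{equation}\label{e:intensity}
\frac{\mathrm du\dd z\dd\sigma}{G(\sigma)},
\end{equation}
let $(e_j)$ be independent exponential variables of mean $1$, and set
\[
\Xi=\sum_jG(\sigma_j)\,e_j\,\delta_{(u_j,z_j,\sigma_j)} .
\]
We also use $\PP$ and $\EE$ for these variables. In words, a trap is found at a rate that is inversely proportional to its Green function and does not depend on its depth.

A sequence of probability measures $\mu_0$ on $V_N$ is \emph{admissible} if
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\ \sup\{\mu_0(A):\mu(A)\le\delta\}=0 .
\]
By Markov's inequality, an event that is unlikely under $\PP_\mu$ is then also unlikely for the walk started from $\mu_0$.

\begin{thm}\label{t:visited}
If the initial law is admissible, then $\Xi_N$ converges in law to $\Xi$ for the vague topology.
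\end{thm}

\begin{proof}
Let $V$ be a test function, let $\lambda>0$, and define
\[
f(y)=\int_0^\infty\lambda e^{-\lambda u}\,\EE_y\Big[\exp\Big(-\int_0^{u\Theta}V_N(X_r)\dd r\Big)\Big]\dd u .
\]
With $L$ the generator of $X$, this function solves $(\lambda/\Theta+V_N-L)f=\lambda/\Theta$. For large $N$ we have $\nu=1$ on the support of $V_N$, so $f$ is the minimizer of
\[
\cJ(g)=T\cE(g)+T\,m(V_Ng^2)+\lambda\,\mu\big((1-g)^2\big).
\]
Since $0\le f\le1$ and $\cJ(f)\le\cJ(0)=\lambda$, the function $f$ is slow. Put
\[
\psi=\Big\langle\frac V{1+VG}\Big\rangle,\qquad\gamma=\frac\lambda{\lambda+\psi}.
\]
We show that $\mu((f-\gamma)^2)\to0$ by bounding $\cJ(f)$ from both sides.

\emph{Upper bound.} Fix $l$. For each $x$ with $V_N(x)>0$, let $w_x\ge0$ be the minimizer defining $G_{l,N}(x)$, and let $\theta_x=V_NG_l/(1+V_NG_l)$, evaluated at $x$. We try
\[
g=\gamma\Big(1-\sum_x\theta_xw_x\Big).
\]
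The $w_x$ are non-negative and have disjoint supports by Proposition~\ref{p:separation}, so the cross terms in $\cE(g)$ are non-positive. The union of the supports has $\mu$-measure $O(2^l/T)$. Using Proposition~\ref{p:green}(1) and the identity
\[
\frac{\theta_x^2}{G_l(x)}+V_N(x)(1-\theta_x)^2=\frac{V_N(x)}{1+V_N(x)G_l(x)},
\]
we obtain
\[
\cJ(f)\le\cJ(g)\le\gamma^2\,T\,m\Big(\frac{V_N}{1+V_NG_l}\Big)+\lambda(1-\gamma)^2+o(1).
\]
We apply Proposition~\ref{p:slow} and let $l\to\infty$. This gives
\begin{equation}\label{e:upper}
\limsup_{N\to\infty}\cJ(f)\le\gamma^2\psi+\lambda(1-\gamma)^2=\frac{\lambda\psi}{\lambda+\psi}.
\end{equation}

\emph{Lower bound.} Let $\phi=V/(1+(1+C_0/l)VG_l)$, which is a test function. We use Proposition~\ref{p:green}(3) and minimize over the value of $f(x)$. For each $x$ with $V_N(x)>0$, this yields
\[
\cD_{Q_n(x)}(f)+V_N(x)f(x)^2\ge\phi_N(x)\,\big(\Pi_nf(x)\big)^2 .
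\]
We sum over these disjoint boxes, apply Proposition~\ref{p:slow}, and let $l\to\infty$. The result is
\[
\cJ(f)\ge\mu\big(\psi f^2+\lambda(1-f)^2\big)-o(1)=\frac{\lambda\psi}{\lambda+\psi}+(\lambda+\psi)\,\mu\big((f-\gamma)^2\big)-o(1).
\]
Together with \eqref{e:upper}, this shows that $\mu((f-\gamma)^2)\to0$.

\emph{Conclusion.} This holds for every $\lambda>0$, and the expectation in the definition of $f$ is monotone in $u$. By the continuity theorem for Laplace transforms, for every $u>0$,
\[
\EE_y\Big[\exp\Big(-\int_0^{u\Theta}V_N(X_r)\dd r\Big)\Big]\longrightarrow e^{-u\psi}
\]
in $L^1(\mu)$, as a function of $y$. Now let $F(u,z,\sigma)$ be a step function of $u$, vanishing for large $u$, whose values are test functions. By the Markov property, the invariance of $\mu$ and induction on the number of steps,
\[
\EE_y\big[e^{-\Xi_N(F)}\big]\longrightarrow\exp\Big(-\int\frac F{1+FG}\dd u\dd z\dd\sigma\Big)=\EE\big[e^{-\Xi(F)}\big]
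\]
in $L^1(\mu)$. By monotonicity in $F$, this extends to every continuous, compactly supported $F\ge0$. The convergence persists when we integrate $y$ against an admissible law. Convergence of these Laplace functionals is equivalent to convergence in law \cite[Theorem~4.11]{kal}.
\end{proof}

We also need to know that each atom of $\Xi$ comes from a single site. This follows from stationarity.

\begin{prop}\label{p:single}
Fix $U,K>0$ and an admissible initial law. The probabilities of the following events tend to $0$ when $N\to\infty$ and then $\delta\to0$:
\begin{enumerate}
\item $X$ visits a site with $T|s|<\delta$ before time $U\Theta$;
\item before time $U\Theta$, $X$ visits two distinct sites $x,y$ of $\{T|s|<K\}$ such that $T|s(x)-s(y)|<\delta$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to work under $\PP_\mu$. The mean time spent at a deep trap $x$ before time $U\Theta+\sqrt T$ is $(U\Theta+\sqrt T)\mu(x)=(U+o(1))T/D$. By the Markov property and Proposition~\ref{p:green}(2),
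\[
\PP_\mu[X\text{ visits $x$ before }U\Theta]\le\frac{(U+o(1))\,T}{D\,G_l(x)} .
\]
Let $M_N$ be the number of distinct sites of $\{T|s|<K\}$ visited before time $U\Theta$, and let $M$ be the number of $j$ with $u_j<U$ and $|z_j|<K$. We sum over $x$, use Proposition~\ref{p:slow} and let $l\to\infty$, to get
\begin{equation}\label{e:mean}
\limsup_{N\to\infty}\EE_\mu[M_N]\le2KU\int\frac{\mathrm d\sigma}{G(\sigma)}=\EE[M].
\end{equation}
Taking $K=\delta$ proves (1).

For (2), we may assume by Skorokhod's theorem that $\Xi_N\to\Xi$ almost surely. For each of the $M$ atoms, there is then a visited site $x_j^N$ such that $Ts(x_j^N)\to z_j$. The $z_j$ are distinct, so $\liminf M_N\ge M$. With \eqref{e:mean}, this implies that $M_N=M$ with probability tending to $1$, in which case the $x_j^N$ are the only sites counted by $M_N$. The upper limit of the probability of (2) is therefore at most the probability that two of the $M$ numbers $z_j$ are within $\delta$ of each other. This tends to $0$ with $\delta$.
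\end{proof}

\section{The initial descent}\label{s:descent}

Under the uniform measure, $|s|$ is of order $N^{3/2}$, whereas it is of order $1$ under $\mu$. The following result bridges this gap.

\begin{thm}\label{t:descent}
There is a set $\cB\subseteq V_N$, containing $\{|s|\le1\}$, whose hitting time $\varsigma$ by $X$ has the following properties under $\PP$: it is bounded in probability, and the law of $X_\varsigma$ is admissible.
\end{thm}

No deep trap is visited before $\varsigma$, and $\varsigma/\Theta\to0$. Hence \emph{Theorem~\ref{t:visited} and Proposition~\ref{p:single} also hold under $\PP$}.

To define $\cB$, put $\xi_i=2b_ix_i$, so that $s(x^i)=s(x)-\xi_i$. For $|y|\le2N$, let
\[
\Delta(y)=\#\{i:\xi_i\text{ lies between $0$ and }y\}-|y|/4 .
\]
We call $x$ \emph{regular} if $|\Delta(y)|\le\big(|y|\vee(|s(x)|\wedge N)\big)^{2/3}$ for all such $y$. The set $\cB$ consists of the sites that are not regular and of those with $|s|\le L_0$. The constant $L_0\ge1$ depends only on $\beta$, and is chosen in Lemma~\ref{l:lyap}.

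\begin{lem}\label{l:regular}
The variable $m(|s|\1_\cB)$ has bounded expectation.
\end{lem}

\begin{proof}
The part $|s|\le L_0$ is covered by \eqref{e:first}. Take $x$ uniform, so that the $\xi_i$ can be treated as independent and uniform on $[-2N,2N]$. Split them into two groups of nearly equal sizes, and write accordingly $\Delta=\Delta_1+\Delta_2$, each term being centred.

Let $r\ge1$ and $r'=r\wedge N$. If $r\le|s|\le2r$ and $x$ is not regular, then $|\Delta_j(y)|>\frac12(|y|\vee r')^{2/3}$ for some $j$ and $y$. The variance of $\Delta_j(y)$ is at most $|y|$. Bernstein's inequality at integer points $y$, together with the monotonicity of the counts, bounds the probability of this deviation by $Ce^{-c(r')^{1/3}}$. Given group $j$, the probability that $|s|\le2r$ is at most $CrN^{-3/2}$, by \eqref{e:llt}. These sites therefore contribute at most $Cr^2e^{-c(r\wedge N)^{1/3}}$ to the expectation. The sum over dyadic $r\le N^2$ is bounded.
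\end{proof}

Let $\cA f(x)=\sum_i\cc_i(x)(f(x^i)-f(x))$.

\begin{lem}\label{l:lyap}
There are constants $L_0,M_0,C$, depending only on $\beta$, and for large $N$ a function $\Phi$ on $V_N$, such that
\[
0\le\Phi\le C\big(|s|^{\beta-1-\eps}+N^{-3}|s|^{\beta+1}\big)
\]
everywhere, and $\cA\Phi\le-N^{-3}|s|\,\1_{|S|\ge M_0}$ outside $\cB$.
\end{lem}

\begin{proof}
We combine two functions of $|s|$, suited to $|S|\le1$ and to large $|S|$ respectively. Throughout, $x$ is regular, and by symmetry we assume that $s=s(x)\ge1$.

\emph{Step 1.} Let
\[
h(r)=\int_1^r\big(u^{\beta-3}+u^{\beta-3-\eps}\big)\dd u\quad(r>0),\qquad\Phi_1=h(|s|\vee1).
\]
Then $0\le\Phi_1\le C|s|^{\beta-1-\eps}$. Since $h$ is increasing, $\cA\Phi_1(x)\le\sum_iF(s-\xi_i)$, where
\[
F(y)=(s\vee|y|)^{-\beta}\big(h(|y|\vee s^{5/6})-h(s)\big).
\]
For $1\le r\le r'$, we have $h(r')-h(r)\le2(r')^{\beta-1}/r$. It follows that $|F(y)|\le2s^{-5/6}/(s\vee|y|)$, that the total variation of $F$ on $[-s,s]$ is at most $4s^{-11/6}$, and that $|F'(y)|\le C/(sy^2)$ for $|y|>s$. By regularity, $|\Delta(s-y)|\le C(s\vee|y|)^{2/3}$. An integration by parts then gives
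\[
\Big|\sum_iF(s-\xi_i)-\frac14\int_{s-2N}^{s+2N}F(y)\dd y\Big|\le Cs^{-7/6}.
\]
Replacing $|y|\vee s^{5/6}$ by $|y|$ changes the integral by at most
\[
2s^{-\beta}\int_0^{s^{5/6}}u\,h'(u)\dd u\le Cs^{-1-(\beta-1)/6}.
\]
We substitute $y=sv$ and set $d=2/S$. By the choice of $\eps$,
\begin{equation}\label{e:Phi1}
\cA\Phi_1(x)\le\frac{\cI_0(d)+s^{-\eps}\,\cI_\eps(d)}{4s}+Cs^{-1-2\eps},
\end{equation}
where, for $\eta\in\{0,\eps\}$,
\[
\cI_\eta(d)=\int_{1-d}^{1+d}(1\vee|v|)^{-\beta}\int_1^{|v|}u^{\beta-3-\eta}\dd u\dd v .
\]

Let $q_\eta(v)=\int_v^1u^{\beta-3-\eta}\dd u$, which is positive and integrable on $(0,1)$. For $|v|<1$, the integrand of $\cI_\eta$ is $-q_\eta(|v|)$. For $r>1$, the substitution $v\mapsto1/v$ shows that its integral over $[1,r]$ is $\int_{1/r}^1v^\eta q_\eta(v)\dd v$, which is less than $\int_0^1q_\eta$. The negative values of $v$ therefore contribute a non-positive amount, and
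\[
\cI_\eta(d)\le\int_{1/(1+d)}^1v^\eta q_\eta(v)\dd v-\int_{(1-d)_+}^1q_\eta(v)\dd v .
\]
The right-hand side is continuous in $d>0$, and negative because $(1-d)_+<1/(1+d)$. For $\eta=\eps$ and $d\ge2$, it is at most $-\int_{1/3}^1(1-v^\eps)q_\eps(v)\dd v$. By \eqref{e:Phi1}, we can thus choose $L_0$ such that, for any fixed $M_0$ and large $N$,
\begin{equation}\label{e:Phi1bis}
\cA\Phi_1(x)\le\begin{cases}
0&\text{if }L_0\le s\le N,\\
-c(M_0)/N&\text{if }1\le S\le M_0,\\
Cs^{-1-2\eps}&\text{if }S\ge M_0.
\end{cases}
\end{equation}

\emph{Step 2.} Let $g\ge0$ be a smooth function that vanishes on $[0,3]$ and equals $r^{\beta+1}+r^{\beta+1-\eps}$ for $r\ge4$. Let $\Phi_2=N^{\beta-2}g(|S|)$, so that $\Phi_2\le CN^{-3}|s|^{\beta+1}$. We have $\cA\Phi_2(x)=0$ if $S\le1$, and $\cA\Phi_2(x)\le C(M_0)/N$ if $1\le S\le M_0$.

Suppose that $S\ge6$. Then $s^\beta\cc_i(x)$ equals $1$ if $x_i=1$, and $1-2\beta a_i/S+O(S^{-2})$ if $x_i=-1$. By Taylor's formula,
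\[
N^2S^\beta\cA\Phi_2(x)=-2Sg'(S)+2g''(S)\sum_ia_i^2-\frac{4\beta g'(S)}S\sum_{i:\,x_i=-1}a_i^2+O(NS^{\beta-2}).
\]
By regularity, the sum of the $a_i^2$ over the spins of a given sign is $N/6+O(N^{2/3})$. Moreover, $N^{2/3}\le NS^{-1/3}$, and
\[
g''(S)-\beta g'(S)/S=-\eps(\beta+1-\eps)S^{\beta-1-\eps}.
\]
Hence $N^2S^\beta\cA\Phi_2(x)\le-S^{\beta+1}-cNS^{\beta-1-\eps}+CNS^{\beta-4/3}$. As $\eps<1/3$, we can choose $M_0\ge6$ such that
\[
\cA\Phi_2(x)\le-N^{-3}s-c\,s^{-1}S^{-\eps}\qquad\text{if }S\ge M_0 .
\]
In view of \eqref{e:Phi1bis}, the function $\Phi=\frac{C(M_0)}{c(M_0)}\Phi_1+\Phi_2$ has the required properties for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:descent}]
The set $\cB$ is not empty, by Proposition~\ref{p:equi}. Fix $\delta>0$, and discard the starting points with $|S|<\delta\sqrt N$. By \eqref{e:B} and the central limit theorem, their uniform measure is at most $C\delta+o(1)$. For the remaining initial mass, write the mean time spent at $y$ before $\varsigma$ as $D^{-1}\nu(y)v(y)$. Then $v=0$ on $\cB$. Counting the jumps into and out of $y$, we see that the mass stopped at $y$ is
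\begin{equation}\label{e:balance}
2^{-N}\1_{|S(y)|\ge\delta\sqrt N}+D^{-1}\cA v(y).
\end{equation}
This vanishes outside $\cB$, where therefore
\[
-\cA v\le N^{-3/2}\1_{|S|\ge\delta\sqrt N}\le-\delta^{-1}\cA\Phi
\]
for large $N$. By the maximum principle, $v\le\Phi/\delta$.

The contribution of the remaining mass to the mean of $\varsigma$ is thus
\[
m(\nu v)\le\frac C\delta\Big(m\big((1+|s|)^{-1-\eps}\big)+N^{-3}m(|s|)\Big).
\]
The first term is bounded by \eqref{e:tight}, and the second because $m(|s|)\le2^ND^{-1}N^{3/2}\le CN^3$. So $\varsigma$ is bounded in probability.

Since $|s(y)|\vee|s(y^i)|$ lies between $b_i$ and $N^2$, we have $\cc_i(y)\Phi(y^i)\le C(b_i^{-1-\eps}+N^{-1})$. By \eqref{e:B} and \eqref{e:balance}, the mass stopped at any $y\in\cB$ is at most $C/(\delta D)$. For every set $A$ and every $R\ge1$, it follows that
\[
\PP[X_\varsigma\in A]\le C\delta+o(1)+\frac C\delta\Big(R^\beta\,m(\nu)\,\mu(A)+\frac{m(|s|\1_\cB)}R\Big).
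\]
By Lemma~\ref{l:regular}, this proves admissibility: choose $\delta$ small, then $R$ large, then $\mu(A)$ small.
\end{proof}

\section{Convergence of the clock process}\label{s:clock}

In the remaining theorems, convergence in law \emph{in $\P$-probability} means that the distance between the law under $\PP$ and the limiting law given $\omega$, in a metric for weak convergence, tends to $0$ in $\P$-probability.

\begin{thm}\label{t:clock}
Let $\beta>1$ and let $(t_N)$ satisfy \eqref{e:range}. In $\P$-probability, the rescaled clock $\CC_N(u)=t_N^{-1}\CC(u\Theta)$ converges in law, for the $M_1$ topology, to
\[
\cC(u)=\sum_{j:\,u_j\le u}|z_j|^{-\beta}G(\sigma_j)\,e_j .
\]
Given $\omega$, this is an $\alpha$-stable subordinator: $\EE[e^{-\lambda\cC(u)}]=e^{-\kappa u\lambda^\alpha}$, with
\[
\kappa=\frac{2\pi\alpha}{\sin\pi\alpha}\int_\Sigma G(\sigma)^{\alpha-1}\dd\sigma\in(0,\infty).
\]
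\end{thm}

\begin{proof}
By \eqref{e:intensity}, the Laplace exponent of $\cC$ is
\[
\int\frac{\lambda}{|z|^\beta+\lambda G(\sigma)}\dd z\dd\sigma=\kappa\lambda^\alpha,
\]
and $\kappa\in(0,\infty)$ by Lemma~\ref{l:G}. Define the measures
\[
\Upsilon_N=\big(T^{-\beta}\vee|z|^{-\beta}\big)\,\Xi_N,\qquad\Upsilon=|z|^{-\beta}\,\Xi .
\]
Then $\CC_N(u)$ and $\cC(u)$ are the masses they give to $[0,u]\times\R\times\Sigma$. We claim that
\begin{equation}\label{e:Ups}
\Upsilon_N\longrightarrow\Upsilon\quad\text{in law},
\end{equation}
where measures are tested against bounded continuous functions that vanish for large $u$.

Fix $U$. By Theorems~\ref{t:visited} and~\ref{t:descent}, the restrictions to $\{u\le U,\ \delta\le|z|\le K\}$ converge. By Proposition~\ref{p:single}(1), the set $\{u\le U,\ |z|<\delta\}$ carries no mass, with probability close to $1$ if $\delta$ is small. By stationarity and \eqref{e:tight}, for $K\ge1$,
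\[
\EE_\mu\big[\Upsilon_N(u\le U,\ |z|>K)\big]=UT\,m\big(|Ts|^{-\beta}\1_{T|s|>K}\big)\le CUK^{1+\eps-\beta}.
\]
So this mass is small in probability for large $K$, under any admissible initial law. The same is true under $\PP$, since the time before $\varsigma$ adds only $\varsigma/t_N$. The corresponding parts of $\Upsilon$ vanish as $\delta\to0$ and $K\to\infty$, and \eqref{e:Ups} follows.

In a Skorokhod representation of \eqref{e:Ups}, $\CC_N$ converges to $\cC$ at every continuity point of $\cC$, including $0$. For monotone functions, this implies $M_1$ convergence \cite[Corollary~12.5.1]{whitt}.
\end{proof}

\section{Convergence of the age process}\label{s:age}

The rescaled discrepancy is
\[
\zeta_N(v)=Ts(Z_{vt_N})=Nt_N^\alpha\,S(Z_{vt_N}).
\]
The age process, in the sense of \cite{fm,mm}, is the rescaled Gibbs weight $\tau(Z_{vt_N})/t_N=|\zeta_N(v)|^{-\beta}$. To describe the limit, set
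\[
\zeta(v)=z_j\qquad\text{for }v\in\big(\cC(u_j-),\cC(u_j)\big).
\]
We use the following facts on stable subordinators \cite[Chapter~III]{bertoin}. The process $\cC$ is strictly increasing, so its inverse $W$ is continuous. Any given $v>0$ lies almost surely in one of the intervals above. The probability that $1$ and $1+\theta$ lie in the same interval, that is, that $W(1)=W(1+\theta)$, is $\Asl_\alpha(\theta)$.

\begin{thm}\label{t:age}
Let $\beta>1$ and let $(t_N)$ satisfy \eqref{e:range}. In $\P$-probability, the finite-dimensional distributions of $(\zeta_N(v))_{v>0}$ converge to those of $\zeta$, and for every $\theta>0$,
\[
\PP\big[Z_{t_N}=Z_{(1+\theta)t_N}\big]\longrightarrow\Asl_\alpha(\theta).
\]
\end{thm}

\begin{proof}
Let $W_N$ be the inverse of $\CC_N$, so that $Z_{vt_N}=X_{\Theta W_N(v)}$. The measure $\Upsilon_N$ is the image of Lebesgue measure under $v\mapsto(W_N(v),\zeta_N(v),Z_{vt_N})$, and it determines this map. Take a Skorokhod representation of \eqref{e:Ups}. Then $W_N\to W$ locally uniformly.

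Fix an atom $j$ and $\delta,\eta>0$. For large $N$, the set of $v\in(\cC(u_j-),\cC(u_j))$ such that $|\zeta_N(v)-z_j|\ge\delta$ has Lebesgue measure at most
\[
\Upsilon_N\big(|u-u_j|\le\eta,\ |z-z_j|\ge\delta\big).
\]
The upper limit of this quantity is at most the $\Upsilon$-measure of the same closed set, which tends to $0$ with $\eta$. Hence $\zeta_N\to\zeta$ locally in Lebesgue measure.

To pass to a fixed time $v>0$, let $\chi$ be an independent uniform variable on $[0,1]$, and let $v'=v-\delta\chi$ with $\delta<v$. We have just seen that $\zeta_N(v')\to\zeta(v')$ in probability. By \eqref{e:B} and \eqref{e:cond}, the total jump rate of $Z$ at $x$ is at most $C|s(x)|^\beta$. The Markov property gives
\[
\PP\big[\zeta_N(v)\ne\zeta_N(v')\big]\le\EE\big[1\wedge C\delta|\zeta_N(v')|^\beta\big]\xrightarrow[N\to\infty]{}\EE\big[1\wedge C\delta|\zeta(v')|^\beta\big].
\]
Since $\zeta$ is almost surely constant near $v$, letting $\delta\to0$ shows that $\zeta_N(v)\to\zeta(v)$ in probability. This proves the first claim.

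The $z_j$ are distinct. On the event $W(1)\ne W(1+\theta)$, we therefore have $\zeta(1)\ne\zeta(1+\theta)$, and $Z_{t_N}\ne Z_{(1+\theta)t_N}$ up to an event of vanishing probability. On the event $W(1)=W(1+\theta)$, the difference $\zeta_N(1)-\zeta_N(1+\theta)$ tends to $0$ in probability. Since $\zeta_N(1)$, $\zeta_N(1+\theta)$ and $W_N(1+\theta)$ are tight, Proposition~\ref{p:single}(2) then shows that $Z_{t_N}=Z_{(1+\theta)t_N}$, again up to an event of vanishing probability.
\end{proof}

\begin{rem}
The potential measure of $\cC$ has density $y^{\alpha-1}/(\kappa\Gamma(\alpha))$. By the compensation formula, $\zeta(1)$ has density
\[
z\longmapsto\frac1{\kappa\Gamma(\alpha)}\int_\Sigma\int_0^1y^{\alpha-1}e^{-(1-y)|z|^\beta/G(\sigma)}\dd y\,\frac{\mathrm d\sigma}{G(\sigma)} .
\]
It has a positive limit at $0$ and is asymptotic to a multiple of $|z|^{-\beta}$ at infinity. These are the flat and Gibbsian tails predicted in \cite[(15)--(19)]{jk}.
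\end{rem}

\begin{rem}
By Theorem~\ref{t:age} and Proposition~\ref{p:single}(1), the best discrepancy found by the algorithm up to time $t_N$ is also of exact order $N^{-1}t_N^{-\alpha}$, in probability.
\end{rem}

\section{Convergence of the overlap}\label{s:overlap}

We write $Z_t(i)$ for spin $i$ of $Z_t$. Note that $T$ is of order $N^{\beta-1}$ when $t_N$ is of order $N^{\beta(\beta-1)}$.

\begin{thm}\label{t:overlap}
Let $\beta>1$, let $(t_N)$ satisfy \eqref{e:range}, and assume that $t_N^\alpha/N^{\beta-1}\to\rho\in[0,\infty]$. For every $\theta>0$, in $\P$-probability,
\begin{multline*}
\EE\Big[\frac1N\sum_{i=1}^NZ_{t_N}(i)\,Z_{(1+\theta)t_N}(i)\Big]\\
\longrightarrow\int_0^1\EE\Big[\exp\Big(-\frac{4\rho\,a^{1-\beta}}{\beta-1}\big(W(1+\theta)-W(1)\big)\Big)\Big]\dd a,
\end{multline*}
with the convention $\infty\cdot0=0$. The limit is $1$ if $\rho=0$, and $\Asl_\alpha(\theta)$ if $\rho=\infty$.
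\end{thm}

By dominated convergence, it suffices to consider the single spin $i=\lceil aN\rceil$, for a fixed $a\in(0,1)$. Then $a_i\to a$. Passing to subsequences, we assume that either $k=N$ for all $N$, or $k<N$ for all $N$. By \eqref{e:cond}, and by \eqref{e:tight} with $T'=1/N$,
\begin{equation}\label{e:flux}
m(\cc_i)=O(N^{1-\beta}).
\end{equation}
Spin $i$ mostly flips while $|s|$ is of order $N$, which is a rare event under $\mu$. The next lemma compares these configurations with typical ones.

\begin{lem}\label{l:flux}
Assume that $\rho>0$ and $k<N$. If $f:V_N\to[0,1]$ satisfies $\cE(f)=O(N^{1-\beta})$, then
\[
N^{\beta-1}\,m(\cc_if)=\frac{2a^{1-\beta}}{\beta-1}\,\mu(f)+o(1).
\]
\end{lem}

\begin{proof}
For an interval $I$, write $f_I=|I|^{-1}m(f\1_{s\in I})$. Under our assumptions, $\log T$ is of order $\log N$. Let $I_0=[0,\log T]$. By Proposition~\ref{p:poincare},
\[
m\big(\1_{s\in I_0}(f-\Pi_kf)^2\big)\le(\log T)^\beta\Lambda_k\,\cE(f)\to0 .
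\]
Proposition~\ref{p:equi} with $T'=1/\log T$ then gives $f_{I_0}=\mu(f)+o(1)$.

Let $I=NJ$, where $J$ is a fixed interval with rational endpoints. Let $I'$ be either $I_0$ or another interval of this form, and suppose that $|y-y'|\le2N$ for all $y\in I$ and $y'\in I'$. We claim that $f_I-f_{I'}\to0$.

Let $\cN_{I'}(x)=\#\{j:s(x^j)\in I'\}$, and write $(\cdot)_p$ for the falling factorial. For $p\in\{0,1,2\}$,
\[
\E\big[m\big(\1_{s\in I}\,(\cN_{I'})_p\big)\big]=(1+o(1))\,|I|\,(|I'|/4)^p .
\]
Indeed, treat the $\xi_j=2b_jx_j$ as independent and uniform on $[-2N,2N]$. By \eqref{e:llt}, the joint density of $(s,\xi_1,\ldots,\xi_p)$ is $(1+o(1))D2^{-N}(4N)^{-p}$ on $I\times[-2N,2N]^p$, and each $\xi_j$ has to lie in the interval $s-I'\subseteq[-2N,2N]$. Since $|I'|\to\infty$, it follows that
\[
|I|^{-1}\,m\Big(\1_{s\in I}\,\Big|\frac{4\,\cN_{I'}}{|I'|}-1\Big|\Big)\to0
\]
in $\P$-probability. The same holds with $I$ and $I'$ exchanged. We include these countably many statements in our convention on the weights. They give
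\[
f_I-f_{I'}=\frac4{D|I||I'|}\sum_{(x,j):\ s(x)\in I,\ s(x^j)\in I'}\big(f(x)-f(x^j)\big)+o(1).
\]
Since $m(s\in I)=O(|I|)$ by \eqref{e:tight}, the sum has $O(D|I||I'|)$ terms. Each edge appears at most twice, and has conductance at least $cN^{-\beta}$. By the Cauchy--Schwarz inequality,
\[
|f_I-f_{I'}|\le C\Big(\frac{N^\beta\cE(f)}{|I||I'|}\Big)^{1/2}+o(1)\le C|I'|^{-1/2}+o(1),
\]
which proves the claim.

Any interval $NJ$ with $|J|\le1/2$ is linked to $I_0$ by a finite chain of such pairs. Hence $f_{NJ}=\mu(f)+o(1)$. Let $F_\pm(y)=(|y|\vee|y\mp2a_i|)^{-\beta}$, whose integral is $2a_i^{1-\beta}/(\beta-1)$. We approximate $F_\pm$ by step functions on compact sets, and control the tails by \eqref{e:tight}. This gives
\[
N^{-1}m\big(F_\pm(S)f\big)=\frac{2a^{1-\beta}}{\beta-1}\,\mu(f)+o(1).
\]
By \eqref{e:flux}, the same applies to the functions $f\1_{x_i=\pm1}$. Since $N^\beta\cc_i=F_\pm(S)$ on $\{x_i=\pm1\}$, adding the two resulting identities proves the lemma.
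\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:overlap}]
The product $Z_{t_N}(i)Z_{(1+\theta)t_N}(i)$ is determined by the parity of the number of flips of spin $i$ made by $X$ between the times $\Theta W_N(1)$ and $\Theta W_N(1+\theta)$. Since $W(1)>0$, the flips made before $\varsigma$ play no role.

\emph{Case $\rho=0$.} Under $\PP_\mu$, the mean number of flips of spin $i$ before time $U\Theta$ is $UT\,m(\cc_i)$, which tends to $0$ by \eqref{e:flux}. By Theorem~\ref{t:descent}, the product equals $1$ with probability tending to $1$.

\emph{Case $0<\rho<\infty$.} Here $k<N$. Let $r_a=2\rho a^{1-\beta}/(\beta-1)$ and $p\in[0,1)$. We repeat the proof of Theorem~\ref{t:visited}, inserting in the expectation that defines $f$ a factor $1-p$ for each flip of spin $i$ before time $u\Theta$. The effect on $\cJ(g)$ is to multiply the conductances in direction $i$ by $1-p$ and to add the term $pT\,m(\cc_ig^2)$. The minimizer $f$ is still slow, by \eqref{e:flux}.

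In the upper bound, $0\le g\le\gamma$, so the new term is at most $p\,r_a\gamma^2+o(1)$ by Lemma~\ref{l:flux}. In the lower bound, the $n$-boxes contain no edge in direction $i$, and the new term equals $p\,r_a\,\mu(f^2)+o(1)$ by the same lemma. So the proof goes through with $\psi+p\,r_a$ in place of $\psi$. In its last step, we let $p$ depend on time as well. We conclude that $\Xi_N$ and the flip times of spin $i$, divided by $\Theta$, converge jointly to $\Xi$ and an independent Poisson process of rate $r_a$.

By the proofs of Theorems~\ref{t:clock} and~\ref{t:age}, this convergence is also joint with that of $W_N$ to $W$. By independence, the Poisson process has no point at $W(1)$ or $W(1+\theta)$. Therefore
\[
\EE\big[Z_{t_N}(i)Z_{(1+\theta)t_N}(i)\big]\longrightarrow\EE\big[e^{-2r_a(W(1+\theta)-W(1))}\big].
\]

\emph{Case $\rho=\infty$.} We now treat $x_i$ as a mark of the trap $x$. Let $\phi^+$ and $\phi^-$ be test functions that are invariant under $(z,\sigma)\mapsto(-z,-\sigma)$, and let $\tilde\phi_N=\phi^\pm_N$ on $\{x_i=\pm1\}$. We claim that for every slow $f$,
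\begin{equation}\label{e:marked}
T\,m\big(\tilde\phi_N\,(\Pi_nf)^2\big)=\tfrac12\langle\phi^++\phi^-\rangle\,\mu(f^2)+o(1).
\end{equation}
By \eqref{e:nk}, we may replace $\Pi_nf$ by $\Pi_kf$, and we recall that $\mu((f-\Pi_kf)^2)\to0$. If $k=N$, then $\Pi_kf$ is constant, and \eqref{e:marked} follows from \eqref{e:equi} and the symmetry $x\mapsto-x$. If $k<N$, then $x_i$ is constant on $k$-boxes. By \eqref{e:equi}, it then suffices to show that $\mu(x_if^2)\to0$. Lemma~\ref{l:flux}, applied to $f^2\1_{x_i=\pm1}$, gives
\[
\frac{2a^{1-\beta}}{\beta-1}\,\mu(x_if^2)=N^{\beta-1}m(\cc_i\,x_if^2)+o(1).
\]
Pairing $x$ with $x^i$ and using the Cauchy--Schwarz inequality, we get
\[
|m(\cc_i\,x_if^2)|\le\big(m(\cc_i)\,\cE(f^2)\big)^{1/2}\le C\big(N^{1-\beta}/T\big)^{1/2}=o(N^{1-\beta}).
\]
This proves \eqref{e:marked}.

We repeat the proof of Theorem~\ref{t:visited} with $V_N(x)=V^\pm(T|s(x)|)$ on $\{x_i=\pm1\}$, where $V^\pm\ge0$ are continuous with compact support. Since $G_l$ is even, \eqref{e:marked} can be used in place of Proposition~\ref{p:slow}. We find that the occupation measure of $(r/\Theta,T|s(X_r)|,X_r(i))$ converges in law to
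\[
\sum_jG(\sigma_j)\,e_j\,\delta_{(u_j,|z_j|,\epsilon_j)},
\]
where the $\epsilon_j$ are independent uniform signs, independent of the rest. The proofs of \eqref{e:Ups} and of the first claim of Theorem~\ref{t:age} apply to this measure, with the pair $(|z|,\epsilon)$ as the mark. They show that $(Z_{t_N}(i),Z_{(1+\theta)t_N}(i))$ converges in law to $(\epsilon_j,\epsilon_{j'})$, where $u_j=W(1)$ and $u_{j'}=W(1+\theta)$. Finally,
\[
\EE[\epsilon_j\epsilon_{j'}]=\PP[j=j']=\Asl_\alpha(\theta).\qedhere
\]
\end{proof}

\end{document}
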